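# A short proof of the local Torelli theorem for log symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matviichuk, Pym and Schedler described the formal deformation space of a log symplectic manifold with normal crossings polar divisor. Over the space of periods it is a fibre product of line bundles supported on linear subspaces, cut down in resonant cases by binomial equations. We give a short proof in full generality. The fibres of the period map form a sheaf of sets. Near a node of the divisor with nonzero biresidue, this sheaf is a formal line, on which the automorphisms of the open symplectic leaf act with nonzero weight. This symmetry forces the gluing maps to be linear and the remaining equations to be binomial.

## 1. The theorem

### Deformations and periods

Let $X$ be a complex manifold, $D$ a normal crossings divisor, and $\omega$ a closed nondegenerate section of $\Omega^2_X(\log D)$. We do not assume that $X$ is compact or that $D$ is simple. Put $\Pi=\omega^{-1}$, let $\mathcal X=(\wedge^\bullet T_X,[\Pi,-])$ be the Poisson complex, and write $U^\circ=U\setminus D$ for $U\subset X$ open.

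Throughout, $A$ is a local Artin $\mathbb C$-algebra with maximal ideal $\mathfrak m$ and residue field $\mathbb C$. As in [MPS], $\operatorname{Def}(U)(A)$ is the Maurer–Cartan simplicial set of $R\Gamma(U,\mathcal X)[1]\otimes\mathfrak m$.

On $X^\circ$ the complex $\mathcal X$ is the de Rham complex, so it is quasi-isomorphic to its central subalgebra $\mathbb C$. Hence $\operatorname{Def}(U^\circ)(A)$ has
$$\pi_0=H^2(U^\circ;\mathfrak m),\qquad \pi_1=H^1(U^\circ;\mathfrak m).$$
A point $\eta\in\operatorname{Def}(X^\circ)(A)$ thus has a class $[\eta]$, and its *period* is $[\omega]+[\eta]$. The sign is chosen so that the first-order deformation $(1+\epsilon)\omega$ has class $\epsilon[\omega]$. We write $\eta(\sigma)$ and $\omega(\sigma)$ for pairings with a 2-cycle $\sigma$.

The restriction $\operatorname{Def}(X)\to\operatorname{Def}(X^\circ)$ is the *period map*. Let $F_\eta(U)$ be the homotopy fibre of $\operatorname{Def}(U)(A)\to\operatorname{Def}(U^\circ)(A)$ over $\eta|_{U^\circ}$. A point of $F_\eta(U)$ is a deformation of $U$ together with an isomorphism to $\eta$ over $U^\circ$.

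### Double strata

Locally $D=\{y_1\cdots y_r=0\}$. Put $\partial_i=\partial/\partial y_i$ and $E_i=y_i\partial_i$. The *biresidue* $B_{ij}=\omega(E_i,E_j)|_{y_i=y_j=0}$ is locally constant because $\omega$ is closed. *Double* and *triple* points are points on exactly two and exactly three branches of $D$.

The letter $Y$ always denotes a connected component of the set of double points whose biresidue is nonzero. Exchanging the two branches negates the biresidue, so the branches $D_1,D_2$ can be ordered consistently along $Y$.

If $\{y_1=y_2=0\}$ is a branch of the closure of $Y$ at a triple point, its *order* there is
$$m=(B_{23}+B_{31})/B_{12}.$$
We call $Y$ *resonant* if one of its orders is a negative integer.

Let $\bar Y$ be the normalization of the closure of $Y$. The determinant of its normal bundle carries a flat logarithmic connection (§2). Let $\mathcal C_Y$ be its logarithmic de Rham complex, pushed forward to $X$. As in [MPS, Definition 5.1], $Y$ is *smoothable* if $\mathbb H^0(X,\mathcal C_Y)\neq0$. This says that some first-order deformation has a nonzero $\partial_1\wedge\partial_2$ component along $Y$.

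Let $\tau_Y\in H_2(X^\circ;\mathbb Z)$ be the class of a small torus $|y_1|=|y_2|=\delta$, so that $\omega(\tau_Y)=(2\pi\mathrm i)^2B_{12}$. Given a loop $\ell$ in $Y$, push it off to loops $\ell_j$ in $D_j\setminus Y$, take the tubes $\hat\ell_j\subset X^\circ$ around them, and put $\sigma_\ell=\hat\ell_1-\hat\ell_2$. This class is well defined modulo $\tau_Y$. Let $\Lambda_Y$ be the group generated by $\tau_Y$ and all $\sigma_\ell$, and put
$$\Lambda_Y^0=\{\sigma\in\Lambda_Y:\omega(\sigma)=0\}.$$

For a small loop around $y_3=0$ we get $\omega(\sigma_\ell)/\omega(\tau_Y)=-m$. So orders make sense for any class $c\in H^2(X^\circ;\mathbb C)$ with $c(\tau_Y)\ne0$. Define
$$S_Y=\{c:\ c(\tau_Y)\neq0,\ \ c(\Lambda_Y)=\mathbb Z\,c(\tau_Y),\ \text{ and all orders of $Y$ for $c$ are }\geq0\}.$$
The integers $c(\sigma)/c(\tau_Y)$ are locally constant on $S_Y$. So if $[\omega]\in S_Y$, the germ of $S_Y$ at $[\omega]$ is the annihilator of $\Lambda^0_Y$. (In [MPS] the orders must also satisfy a Chern class identity, which does not affect this germ.)

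### Statement

**Theorem** (Matviichuk–Pym–Schedler). *A stratum $Y$ is smoothable if and only if $[\omega]\in S_Y$. Each $Y$ determines a line bundle $\eta\mapsto L_{Y,\eta}$ on the stack $\operatorname{Def}(X^\circ)$. Put*
$$V_Y(\eta)=\{t\in\mathfrak mL_{Y,\eta}:\ \eta(\sigma)\,t=0\text{ for all }\sigma\in\Lambda^0_Y\}.$$
*The fibre $F_\eta(X)$ is homotopy equivalent to a set, and there is a map, natural in $A$ and $\eta$,*
$$F_\eta(X)\longrightarrow\prod_{Y\text{ smoothable}}V_Y(\eta),\tag{1}$$
*with the following properties.*

**(a)** *It is bijective if no $Y$ is resonant. More generally, it is bijective if $\mathbb H^1(X,\mathcal C_Y)=0$ for every resonant $Y$. The latter always holds for $\mathbb P^{2n}$ with its toric boundary.*

**(b)** *It is always injective, and it is an isomorphism on the tangent space of the central fibre. Its image is defined by equations $f=g$, where $f,g$ are monomials in linear coordinates $t_Y$ on the lines $L_{Y,\eta}$, with coefficients in $A$ (possibly zero). The same equations define the image over every Artin $A$-algebra. No equations are needed unless, at some triple point, $(B_{23},B_{31},B_{12})$ is proportional to a permutation of $(p,1,-1)$ with $p\in\mathbb Z_{>0}$.*

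The functor $V_Y$ is the union of the zero section and the line bundle $L_Y|_{S_Y}$. So (a) says that $\operatorname{Def}(X)$ is the constructible vector bundle given by the fibre product of these line bundles. Since the fibres are sets and (1) is natural in $\eta$, this holds at the level of 2-stacks. When $H^2(X^\circ;\mathbb C)$ is finite-dimensional and there are finitely many $Y$, the miniversal ring in (a) is
$$\mathbb C[[\eta,t_Y]]\big/\big(\eta(\sigma)\,t_Y:\ Y\text{ smoothable},\ \sigma\in\Lambda_Y^0\big).$$

Part (a) is [MPS, Theorem 1.2], and part (b) at $\eta=0$ is [MPS, Theorem 1.3]. All three nonresonance conditions of [MPS, Lemma 6.18 and Corollary 6.23] are covered.

### Previous work and what is new

The only earlier proof of the general theorem that I know is the one in [MPS]. Ran [R1, R2] proved unobstructedness for compact Kähler $X$ under conditions that exclude smoothable strata. Lu and Matviichuk [LM] gave an elementary proof of unobstructedness for log-canonical brackets on $\mathbb C^n$, along directions with linearly independent weights.

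The proof in [MPS] establishes local normal forms and a Poisson tubular neighbourhood theorem. It applies these over Stein neighbourhoods of bouquets of circles, supplied by theorems of Grauert and Siu. It then proves $G_\infty$-formality of the resulting models and glues their deformation 2-stacks. It also uses a description of the Poisson complex in the constructible derived category, and equivariant homotopy transfer at triple points.

The contribution of this paper is a proof that needs none of these steps. They are replaced by three observations.

1. $F_\eta$ is a sheaf of sets, so it can be glued without higher coherence data.
2. Along $Y$ its stalk is a formal line, on which $\pi_1\operatorname{Def}(U^\circ)$ acts with nonzero weight. This gives it a canonical linear structure. The action appears in [MPS] as a feature of the local model; here it replaces the model.
3. After rescaling $\omega$, the deformation $\eta$ is locally trivial along $Y$. The equations $\eta(\sigma)t=0$ then follow from Stokes' theorem.

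Some ideas are borrowed, and are reproved below. The filtration and contraction in §2 come from [R1, R2, MPS], the contraction going back to [MO]. Lemma 2 is from [MPS, §§4–5]. Localizing obstructions at triple points and comparing weights there follow [MPS, §6.4]. I do not treat the other results of [MPS]: holonomicity, the classification for $\mathbb P^4$, and the values of the coefficients in (b).

Besides textbook complex analysis and sheaf theory, we use two standard inputs.

- **The logarithmic Poincaré lemma** [De, 3.1.8]. Restriction identifies $\mathbb H^\bullet(U,\Omega^\bullet(\log D))$ with $H^\bullet(U^\circ;\mathbb C)$.
- **Basic properties of Maurer–Cartan simplicial sets** [Hi, Ge, Be]. For a nilpotent dg Lie algebra $\mathfrak n$, the set $\pi_0\mathrm{MC}_\bullet(\mathfrak n)$ consists of gauge classes, and $\pi_1$ at $0$ is $\exp H^0(\mathfrak n)$. Surjections induce Kan fibrations. For abelian $\mathfrak n$ one gets the Dold–Kan space, with $\pi_k=H^{1-k}(\mathfrak n)$.

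## 2. The linear calculation

Let $\mathcal X_{\log}=\wedge^\bullet T_X(-\log D)$ and $\mathcal Q=\mathcal X/\mathcal X_{\log}$. Filter $\mathcal X$ by $W_k=\mathcal X^{\le k}\wedge\mathcal X_{\log}$. Inspecting monomials, we see that locally $W_k/W_{k-1}=\bigoplus_{|I|=k}G_I$. Here $G_I$ is the $\mathcal X_{\log}$-module generated by $\bigwedge_{i\in I}\partial_i$, and its annihilator is the ideal $(y_i,E_i)_{i\in I}$.

The map $v\mapsto\iota_v\omega$ identifies $\mathcal X_{\log}$ with $\Omega^\bullet(\log D)$, and $[\Pi,-]$ with $d$ up to an overall sign. It sends $E_i$ to $\alpha_i=\iota_{E_i}\omega$ and $\partial_i$ to $\alpha_i/y_i$. Since $d\alpha_i=\mathrm{Lie}_{E_i}\omega$ lies in $y_i\Omega^2(\log D)$, we have
$$d(\alpha_i/y_i)\equiv-d\log y_i\wedge\alpha_i/y_i\pmod{W_0}.$$
So the $W_k$ are subcomplexes, and
$$G_I[k]=\Big(\Omega^\bullet(\log D)/(y_i,\alpha_i)_{i\in I},\ \ d-\sum_{i\in I}d\log y_i\Big).\tag{2}$$

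**Lemma 1.** *$G_I$ is acyclic if $|I|=1$, if $I=\{1,2\}$ and $B_{12}=0$, or if $I=\{1,2,3\}$ and $B_{23}+B_{31}+B_{12}\ne0$.*

*Proof.* In each case the matrix $(B_{ij})_{i,j\in I}$ kills a vector $w$ with $\sum w_i\neq0$. In the last case take $w=(B_{23},B_{31},B_{12})$. Put $E=\sum w_iE_i$. Then $\alpha_j(E)\in(y_i)_{i\in I}$ for $j\in I$, so $\iota_E$ acts on (2). The operator $\mathrm{Lie}_E$ acts there as zero. By Cartan's formula, the anticommutator of $\iota_E$ with the differential is the nonzero scalar $-\sum w_i$. ∎

Now let $I=\{1,2\}$ and $B=B_{12}\ne0$. Along $\bar Y$, the forms $\alpha_1,\alpha_2$ span a complement to the annihilator of $E_1,E_2$. That annihilator is the sheaf of logarithmic 1-forms of $\bar Y$. So (2) is the logarithmic de Rham complex on $\bar Y$ of the connection
$$\nabla=d+\vartheta,\qquad \vartheta=\frac{\alpha_1-\alpha_2}{B}-d\log(y_1y_2),$$
written in the frame $\partial_1\wedge\partial_2$. This is the complex $\mathcal C_Y$. Let $\mathcal L_Y$ be the local system of flat sections on $Y$. At a triple point the closed form $\vartheta$ has residue $-m$, so in a suitable frame
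$$\nabla=d-m\,d\log y_3.\tag{3}$$

By Lemma 1, $W_2/W_0$ is quasi-isomorphic to the locally finite sum $\bigoplus_Y\mathcal C_Y[-2]$. The complex $\mathcal X/W_2$ starts in degree 3. Hence for every open $U$,
$$\mathbb H^{\le1}(U,\mathcal Q)=0,\qquad \mathbb H^2(U,\mathcal Q)=\prod_Y\mathbb H^0(U,\mathcal C_Y),\tag{4}$$
and there is an exact sequence
$$0\to\prod_Y\mathbb H^1(U,\mathcal C_Y)\to\mathbb H^3(U,\mathcal Q)\to\mathbb H^3(U,\mathcal X/W_2).\tag{5}$$

**Lemma 2.** *The monodromy of $\mathcal L_Y$ along $\ell$ is $\mu_\ell=\exp\big(-2\pi\mathrm i\,\omega(\sigma_\ell)/\omega(\tau_Y)\big)$. The stratum $Y$ is smoothable if and only if $[\omega]\in S_Y$.*

*Proof.* The residues $\alpha_j|_{D_j}$ of $\omega$ are closed logarithmic 1-forms. Near a point of $Y$ we can therefore write
$$\alpha_1|_{D_1}=B\,d\log u_2,\qquad \alpha_2|_{D_2}=-B\,d\log u_1,$$
where $u_2$ and $u_1$ are local equations of $Y$ in $D_1$ and $D_2$. Call coordinates *adapted* if $y_2|_{D_1}=u_2$ and $y_1|_{D_2}=u_1$. In adapted coordinates $\vartheta=0$, so $\partial_1\wedge\partial_2$ is flat.

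Continuation along $\ell$ multiplies $u_2$ by $\exp(B^{-1}\int_{\ell_1}\alpha_1)$ and $u_1$ by $\exp(-B^{-1}\int_{\ell_2}\alpha_2)$. The residue formula $\omega(\hat\ell_j)=2\pi\mathrm i\int_{\ell_j}\alpha_j$ now gives $\mu_\ell$.

Thus a nonzero flat section on $Y$ exists exactly when $\omega(\Lambda_Y)=\mathbb Z\,\omega(\tau_Y)$. By (3), it extends over the triple points exactly when all orders are nonnegative. The rest of $\bar Y$ has codimension at least two, so Hartogs' theorem finishes the proof. ∎

**Lemma 3.** *Let $Z$ be the set of points on at least four branches of $D$. If $Y$ is not resonant, one may instead take the points on at least three branches. Then $\mathbb H^k(X,\mathcal C_Y)\to\mathbb H^k(X\setminus Z,\mathcal C_Y)$ is bijective for $k=0$ and injective for $k=1$.*

*Proof.* Let $s$ be a local section of $\mathcal C_Y^0$ defined off $Z$, and suppose that $\nabla s$ extends across $Z$. We claim that $s$ extends. At a triple point in $Z$, write $s=\sum_{n\in\mathbb Z}s_ny_3^n$. By (3), $(n-m)s_n=0$ for $n<0$, so these $s_n$ vanish. At the remaining points apply Hartogs' theorem.

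Let $j:X\setminus Z\to X$ be the inclusion. The claim says that the cone of the injection $\mathcal C_Y\to j_*j^*\mathcal C_Y$ has no cohomology sheaves in degrees $\le0$. The same holds for the cone of $j_*j^*\mathcal C_Y\to Rj_*j^*\mathcal C_Y$, since $\mathcal C_Y$ starts in degree 0. The lemma follows from the long exact sequences. ∎

## 3. The fibres form a sheaf of sets

Let $\mathcal A^\bullet$ be the smooth de Rham complex. Then $\mathcal A^\bullet\otimes_{\mathbb C}\mathcal X$ is a fine resolution of $\mathcal X$ compatible with the bracket. So we may define $\operatorname{Def}(U)$ using
$$\mathfrak g(U)=\Gamma(U,\mathcal A^\bullet\otimes_{\mathbb C}\mathcal X)[1].$$
Smooth forms are central in $\mathfrak g(U)$. Every $\eta$ is isomorphic to a closed $\mathfrak m$-valued 2-form on $X^\circ$, and closed 1-forms represent its automorphisms.

Let $J\subset\mathfrak m$ be an ideal with $\mathfrak mJ=0$. A bar denotes reduction modulo $J$, and "induction" means induction on the length of $A$ through such quotients. The cone of $J\to\mathfrak m$ maps onto $\bar{\mathfrak m}$ with acyclic kernel, and onto $J[1]$ with kernel $\mathfrak m$. Tensoring with a dg Lie algebra $\mathfrak g$, in which case the first kernel becomes central, gives the usual natural homotopy fibre sequence
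$$\mathrm{MC}_\bullet(\mathfrak g\otimes\mathfrak m)\to\mathrm{MC}_\bullet(\mathfrak g\otimes\bar{\mathfrak m})\to\mathrm{MC}_\bullet(\mathfrak g[1]\otimes J).\tag{6}$$
The last dg Lie algebra is abelian. For $\mathfrak g=\mathfrak g(U)$ the last term satisfies descent in $U$, because $\mathfrak g(U)$ computes hypercohomology. By induction, $\operatorname{Def}(U)(A)$ satisfies descent too.

**Proposition 4.** *The assignment $U\mapsto F_\eta(U)$ is a sheaf of nonempty sets. Each $\bar x\in F_{\bar\eta}(U)$ has an obstruction $o(\bar x)\in\mathbb H^3(U,\mathcal Q)\otimes J$, which vanishes if and only if $\bar x$ lifts to $F_\eta(U)$. In that case the lifts form a torsor under $\mathbb H^2(U,\mathcal Q)\otimes J$. These structures are compatible with restriction.*

*Proof.* By the logarithmic Poincaré lemma, the subalgebra of $\mathfrak g(U)$ defined by $\mathcal X_{\log}$ maps quasi-isomorphically to $\mathfrak g(U^\circ)$. So the period map has a section, and $F_\eta(U)\ne\varnothing$. It also follows that the homotopy fibre $\mathfrak k(U)$ of $\mathfrak g(U)\to\mathfrak g(U^\circ)$ has $H^k(\mathfrak k(U))=\mathbb H^{k+1}(U,\mathcal Q)$.

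Compare (6) for $U$ and for $U^\circ$, and take homotopy fibres. This gives a fibre sequence
$$F_\eta(U)\to F_{\bar\eta}(U)\to K,\qquad \pi_kK=\mathbb H^{3-k}(U,\mathcal Q)\otimes J.$$
By (4), $\pi_kK=0$ for $k\ge2$. By induction $F_\eta(U)$ is therefore homotopy equivalent to a set, and the sequence gives the statements about lifts. Finally, descent passes to homotopy fibres, and for sets it is the sheaf axiom. ∎

The next lemma is a version of the comparison argument of Goldman and Millson [GM].

**Lemma 5.** *Let $U'\subset U$ be open, and consider the maps $\mathbb H^k(U,\mathcal C_Y)\to\mathbb H^k(U',\mathcal C_Y)$ for all $Y$. If they are injective for $k=0$, then $F_\eta(U)\to F_\eta(U')$ is injective. If they are bijective for $k=0$ and injective for $k=1$, it is bijective.*

*Proof.* We first show that every obstruction $o(\bar x)$ lies in the first term of (5), tensored with $J$. Its image in the last term is a cocycle in the lowest degree of $\mathcal X/W_2$. That sheaf is locally a sum of line bundles on threefold intersections of branches. Triple points are dense in these intersections, so it suffices to prove vanishing near a triple point. There are two cases.

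- If $B_{23}+B_{31}+B_{12}\neq0$, then $\mathcal X/W_2$ is acyclic near the point by Lemma 1. A cocycle in its lowest degree is therefore zero.
- If the sum is zero, every order at the point is $-1$. On a small polydisc, $\mathbb H^2(\mathcal Q)=0$ by (3) and (4). So $F_\eta$ and $F_{\bar\eta}$ each have exactly one section there, and $o(\bar x)$ restricts to zero.

Now use induction. Two elements of $F_\eta(U)$ that agree on $U'$ have the same reduction. They thus differ by an element of $\mathbb H^2(U,\mathcal Q)\otimes J$ that vanishes on $U'$, and this element is zero by (4).

For surjectivity, take $x'\in F_\eta(U')$ and extend its reduction to $\bar x\in F_{\bar\eta}(U)$. The class $o(\bar x)$ vanishes on $U'$, so it is zero by the first step and injectivity for $k=1$. Lift $\bar x$, and use surjectivity for $k=0$ to adjust the lift so that it restricts to $x'$. ∎

## 4. Linearization along a double stratum

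For a class $h\in H^1(U^\circ;\mathfrak m)$ on a polydisc $U$ centred on $Y$, write $h=[a_1\,d\log y_1+a_2\,d\log y_2]$ and put
$$\chi_Y(h)=(a_1-a_2)/B_{12}.$$

**Proposition 6.** *There are a local system $\mathcal L_{Y,\eta}$ of free rank-one $A$-modules on $Y$ and an isomorphism $F_\eta|_Y\cong\mathfrak m\mathcal L_{Y,\eta}$. Both are natural in $A$ and $\eta$, and compatible with restriction to open subsets of $X$. Let $L_{Y,\eta}$ be the stalk of $\mathcal L_{Y,\eta}$ at a fixed base point. Then:*

1. *A local automorphism $h$ of $\eta$ acts by $\exp(\lambda\chi_Y(h))$, where $\lambda=\omega(\tau_Y)/(\omega(\tau_Y)+\eta(\tau_Y))\in1+\mathfrak m$.*
2. *The set $\Gamma(Y,F_\eta|_Y)$ is $V_Y(\eta)$ if $\mathcal L_Y$ is trivial, and $\{0\}$ otherwise.*

*Proof.* Write $B=B_{12}$, and let $U$ denote a small coordinate polydisc centred on $Y$.

**Step 1: the case $\eta=0$.** As a functor of $A$, the fibre $F_0(U)$ is the deformation functor of the dg Lie algebra $\mathfrak k(U)$. On $U$ we have $\mathcal Q\simeq\mathcal L_Y[-2]$, so the cohomology of $\mathfrak k(U)$ is the line $\mathcal L_Y(Y\cap U)$, placed in degree one. A generator $s$ therefore extends to a formal Maurer–Cartan element $x(t)=ts+O(t^2)$.

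For $j\in J$ we have $x(t+j)=x(t)+js$. By Proposition 4 and induction, $t\mapsto x(t)$ is a bijection $\mathfrak m\to F_0(U)$. Thus $F_0(U)\cong\operatorname{Spf}\mathbb C[[t]]$.

The group $\pi_1=H^1(U^\circ;\mathfrak m)$ acts on this homotopy fibre, naturally in $A$. To compute the action, use the adapted coordinates of Lemma 2 and take $s=\partial_1\wedge\partial_2$. Define $v$ by
$$\iota_v\omega=a_1\,d\log y_1+a_2\,d\log y_2.$$
This is a logarithmic Poisson vector field on all of $U$. On $U^\circ$, its flow is the automorphism $h$ with coefficients $a_1,a_2$; we fix the sign in $\pi_1=H^1$ accordingly. So $h$ acts on $F_0(U)$ by $\exp(\operatorname{ad}v)$, and in particular it fixes $t=0$.

Along $Y$ we have $\alpha_1=B\,d\log y_2$ and $\alpha_2=-B\,d\log y_1$. Since $\alpha_i(v)=-a_i$, we get $v(\log y_1)=a_2/B$ and $v(\log y_2)=-a_1/B$ along $Y$. Hence, modulo $W_1$,
$$[v,s]=-v(\log y_1y_2)\,s=\chi_Y(h)\,s.$$

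The action is therefore generated by two commuting formal vector fields on the line, of the form $(\pm t/B+O(t^2))\partial_t$. A formal vector field in one variable with a simple zero can be made linear by a substitution $t\mapsto t+O(t^2)$. Do this for the first field. The second then commutes with $t\partial_t$, so it is linear too. Now $h$ acts by $t\mapsto e^{\chi_Y(h)}t$.

We have found an equivariant isomorphism $F_0(U)\cong\mathfrak m\otimes\mathcal L_Y(Y\cap U)$ that is the identity on tangent spaces. It is unique, because a power series commuting with dilations is linear. So these isomorphisms are compatible with shrinking $U$, and they give $F_0|_Y\cong\mathfrak m\otimes\mathcal L_Y$.

**Step 2: the case $\eta(\tau_Y)=0$.** The small torus generates $H_2(U^\circ)$, so $\eta|_{U^\circ}$ is isomorphic to $0$. Each isomorphism identifies $F_\eta(U)$ with $F_0(U)$. Two choices differ by some $h\in H^1(U^\circ;\mathfrak m)$, and by Step 1 the identifications then differ by the unit $e^{\chi_Y(h)}$. Twisting $A\otimes\mathcal L_Y$ by these units defines $\mathcal L_{Y,\eta}$, and $F_\eta|_Y\cong\mathfrak m\mathcal L_{Y,\eta}$.

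To find the monodromy along $\ell$, represent $\eta$ by a closed 2-form. Cover $\ell$ by a cyclic chain of polydiscs $U_k$, and choose primitives $\eta=d\beta_k$ on $U_k^\circ$. These are isomorphisms between $\eta$ and $0$, and consecutive ones differ by $\beta_k-\beta_{k+1}$.

Let $\gamma_j$ be a small circle around $D_j$, so that $\chi_Y(h)=\frac1{2\pi\mathrm iB}\int_{\gamma_1-\gamma_2}h$. Cutting the tubes $\hat\ell_j$ into cylinders and applying Stokes' theorem gives
$$\sum_k\int_{\gamma_1-\gamma_2}(\beta_k-\beta_{k+1})=\pm\eta(\sigma_\ell).$$
The monodromy of $\mathcal L_{Y,\eta}$ is therefore
$$\mu_\ell\,\exp\Big(\pm\frac{\eta(\sigma_\ell)}{2\pi\mathrm iB}\Big).\tag{7}$$
The sign will not matter.

**Step 3: rescaling.** For $\lambda\in1+\mathfrak m$, let $\lambda_*$ multiply $k$-vectors by $\lambda^{1-k}$. It preserves the Schouten bracket and commutes with the differential of $\mathcal A^\bullet$. Hence
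$$\rho_\lambda(x)=\lambda_*(\Pi+x)-\Pi$$
is an automorphism of every $\operatorname{Def}(U)(A)$, compatible with restriction, and $\rho_\lambda\rho_\nu=\rho_{\lambda\nu}$. It multiplies central elements by $\lambda$, so it multiplies $\pi_1=H^1$ by $\lambda$.

It also multiplies periods by $\lambda$. To see this, put $P(\lambda)=[\rho_\lambda0]$. Adding a closed central form commutes with gauge transformations, so $[\rho_\lambda\eta]=P(\lambda)+\lambda[\eta]$. Since $\rho_\lambda$ and $\rho_\nu$ commute,
$$(\nu-1)P(\lambda)=(\lambda-1)P(\nu).$$
Take $\nu=1+\epsilon$ over $A[\epsilon]/(\epsilon^2)$. Then $\rho_\nu0$ is the deformation $(1+\epsilon)\omega$, so $P(\nu)=\epsilon[\omega]$. Thus $P(\lambda)=(\lambda-1)[\omega]$, as required.

Now let $\eta$ be arbitrary, take $\lambda$ as in assertion 1, and put $\eta'=\rho_\lambda\eta$. Then $\eta'(\tau_Y)=0$, and $\rho_\lambda$ identifies $F_\eta$ with $F_{\eta'}$. Setting $\mathcal L_{Y,\eta}=\mathcal L_{Y,\eta'}$ gives the required isomorphism and assertion 1.

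For assertion 2, sections over $Y$ are the elements of $\mathfrak mL_{Y,\eta}$ fixed by the monodromies (7) of $\eta'$. If some $\mu_\ell\neq1$, that monodromy minus one is a unit, so only $0$ is fixed.

Otherwise, by Lemma 2, we can write $\sigma_\ell=\sigma_\ell^0+n_\ell\tau_Y$ with $n_\ell\in\mathbb Z$ and $\sigma^0_\ell\in\Lambda_Y^0$. The classes $\sigma_\ell^0$ generate $\Lambda^0_Y$, and
$$\eta'(\sigma_\ell)=\eta'(\sigma^0_\ell)=\lambda\,\eta(\sigma_\ell^0).$$
For $z\in\mathfrak m$, the element $e^z-1$ is a unit multiple of $z$. So the fixed elements are exactly those of $V_Y(\eta)$. ∎

The logarithmic section in Proposition 4 is natural in $A$ and $\eta$. It is therefore fixed by all the dilations in assertion 1, so it is the zero section.

## 5. Proof of part (a)

Let $X'$ be the open set of points on at most two branches of $D$. The strata $Y$ form a locally finite family of disjoint closed subsets of $X'$. Away from them $\mathcal Q$ is acyclic on $X'$, so $F_\eta$ has one-point stalks there. Hence for every open $U\subset X'$,
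$$F_\eta(U)=\prod_Y\Gamma(Y\cap U,\mathfrak m\mathcal L_{Y,\eta}).\tag{8}$$
Restricting to $X'$ and projecting to the smoothable factors defines the map (1).

Assume that $\mathbb H^1(X,\mathcal C_Y)=0$ for all resonant $Y$. Let $X''$ be $X'$ with the resonant strata removed. The hypotheses of Lemma 5 hold for $X''\subset X$:

- For nonresonant $Y$, this is Lemma 3.
- For resonant $Y$, we have $\mathbb H^0(X,\mathcal C_Y)=0$ by Lemma 2, $\mathbb H^1(X,\mathcal C_Y)=0$ by assumption, and $\mathcal C_Y|_{X''}=0$.

So $F_\eta(X)=F_\eta(X'')$. By Lemma 2, a nonresonant $Y$ is smoothable exactly when $\mathcal L_Y$ is trivial. Now (8) and Proposition 6 show that (1) is bijective.

For $X=\mathbb P^{2n}$, we have $\bar Y=\mathbb P^{2n-2}$, and each term of $\mathcal C_Y$ is a sum of copies of $\mathcal O(2)$. So global sections compute its hypercohomology. They split, over the quadratic monomials $y^e$, into the Koszul complexes of the forms $\sum_k(e_k-m_k)\,d\log y_k$, where the $m_k$ are the orders of $Y$. If some $m_k$ is negative, none of these forms is zero, and all the complexes are acyclic. ∎

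## 6. Proof of part (b)

**At a triple point.** Let $U$ be a small polydisc centred at a triple point. It has three double strata $Y_1,Y_2,Y_3$, numbered so that $y_i\ne0$ on $Y_i$. Their biresidues are $(b_1,b_2,b_3)=(B_{23},B_{31},B_{12})$. We ignore any $Y_i$ with $b_i=0$.

Suppose that $Y_3$, say, is resonant in $U$, of order $m<0$. Since $U$ is Stein, global sections compute $\mathbb H^\bullet(U,\mathcal C_{Y_3})$. By (3), the operator $\nabla\iota_{E_3}+\iota_{E_3}\nabla$ multiplies the coefficient of $y_3^n$ by $n-m\geq1$. It is therefore invertible, and the hypercohomology vanishes.

Thus part (a) always applies to $U$. On Artin $A$-algebras, $F_\eta(U)$ is represented by
$$R=A[[t_i]]\big/\big(\eta(\sigma)\,t_i:\ \sigma\in\Lambda^0_{Y_i}\big),$$
with one variable for each $Y_i$ that is smoothable in $U$. Restriction to a resonant stratum $Y_3$ is a natural transformation. So it is given by an element of $R$,
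$$t_3=\sum_{p,q}c_{pq}\,t_1^pt_2^q,$$
in which only the variables of $R$ occur.

Restriction commutes with the automorphisms $\sum a_i\,d\log y_i$ of $\eta|_{U^\circ}$. By Proposition 6, these act on $t_i$ with weight $\lambda_i\chi_i$, where $\lambda_i\in1+\mathfrak m$ and
$$\chi_1=\frac{a_2-a_3}{b_1},\qquad\chi_2=\frac{a_3-a_1}{b_2},\qquad\chi_3=\frac{a_1-a_2}{b_3}.$$
The relations of $R$ are homogeneous in each $t_i$. So each term $c_{pq}t_1^pt_2^q$ is killed by $p\lambda_1\chi_1+q\lambda_2\chi_2-\lambda_3\chi_3$, for every $a\in\mathbb C^3$. This element of $A$ is a unit for some $a$, unless $p\chi_1+q\chi_2=\chi_3$.

Comparing the coefficients of $a_1$ and $a_2$, that identity forces $p,q\ge1$ and $(b_1,b_2,b_3)=-b_3\,(p,q,-1)$. So at most one term survives:
$$t_3=0\qquad\text{or}\qquad t_3=c\,t_1^pt_2^q\ \text{ with }p,q\geq1.\tag{9}$$
In the second case $Y_1$ and $Y_2$ are smoothable in $U$. Their orders $(q-1)/p$ and $(p-1)/q$ are then integers, so $\min(p,q)=1$.

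By part (a) for $U$, a section of $F_\eta$ over $U\cap X'$ extends to $U$ if and only if it satisfies the equation (9) for each resonant stratum of $U$.

**Gluing.** By Lemmas 3 and 5, deleting the points on four or more branches does not change $F_\eta(X)$. By the first part of Lemma 5, restriction from any open set to its intersection with $X'$ is injective. So local extensions of a section over $X'$ automatically agree on overlaps.

Therefore $F_\eta(X)$ is the set of sections over $X'$ that extend across each triple point. Choose a generator of every $L_{Y,\eta}$. By (8), $F_\eta(X)$ is the set of tuples $(t_Y)$ in $\mathfrak m$, indexed by all $Y$, that satisfy:

- the monodromy equations $(\text{monodromy}-1)\,t_Y=0$;
- the equations (9), in which each local coordinate $t_i$ is, by parallel transport, a unit of $A$ times the corresponding $t_Y$.

Each of these equations says that two monomials are equal.

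**Eliminating the nonsmoothable variables.** A nonsmoothable $Y$ either has nontrivial $\mathcal L_Y$ or is resonant. In both cases one of our equations can be written $t_Y=f_Y$, where $f_Y$ is zero or a monomial of degree at least two. Choose one such equation for each nonsmoothable $Y$, and substitute these equations repeatedly into one another.

Each substitution raises the degree of a monomial or makes it zero. So, for each $Y$, the process either ends in a monomial in the smoothable variables or produces monomials of unbounded degree. In the latter case $t_Y=0$, because the maximal ideal is nilpotent. Conversely, these limiting values solve the chosen equations.

Hence (1) is injective. The monodromy equations for smoothable $Y$ are those defining $V_Y(\eta)$. Inserting the limiting values into all the other equations leaves equalities of monomials, and these define the image.

By Proposition 4 and (4), the tangent space of the central fibre is canonically $\prod_Y\mathbb H^0(X,\mathcal C_Y)$. This is a product of one line for each smoothable $Y$, and (1) is the identity on it.

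Finally, suppose that no triple of biresidues is proportional to a permutation of $(p,1,-1)$. Then every equation (9) reads $t_3=0$, and no further condition on the smoothable variables remains. ∎

## References

[Be] A. Berglund, *Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras*, Homology Homotopy Appl. 17 (2015), 343–369.

[De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.

[Ge] E. Getzler, *Lie theory for nilpotent $L_\infty$-algebras*, Ann. of Math. 170 (2009), 271–301.

[GM] W. Goldman and J. Millson, *The deformation theory of representations of fundamental groups of compact Kähler manifolds*, Publ. Math. IHÉS 67 (1988), 43–96.

[Hi] V. Hinich, *Descent of Deligne groupoids*, Int. Math. Res. Not. (1997), 223–239.

[LM] J.-H. Lu and M. Matviichuk, *Deformations of $\mathbb T$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions*, arXiv:2503.05644.

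[MO] I. Mărcuț and B. Osorno Torres, *Deformations of log-symplectic structures*, J. London Math. Soc. 90 (2014), 197–212.

[MPS] M. Matviichuk, B. Pym and T. Schedler, *A local Torelli theorem for log symplectic manifolds*, arXiv:2010.08692.

[R1] Z. Ran, *A Bogomolov unobstructedness theorem for log-symplectic manifolds in general position*, J. Inst. Math. Jussieu 19 (2020), 1509–1519, and its corrigendum.

[R2] Z. Ran, *Complexes, residues and obstructions for log-symplectic manifolds*, arXiv:2103.01392.
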